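\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{example}[Theorem]{Example}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}
\title{Exact Values and Optimal Lower Bounds of the Geometric Mean of $q$-Concurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geometric mean of $q$-concurrence (GqC), a measure of genuine multipartite entanglement, on mixed states. For every number of parties $n\ge3$, every local dimension and every $q\ge2$, we prove a lower bound in terms of three experimentally accessible numbers, and we show that it is the best bound these numbers allow. It gives the exact GqC of all GHZ states with white noise and of all GHZ-diagonal qubit states. For an arbitrary reference state, we determine the best fidelity bound up to a factor that does not depend on $n$ or on the dimensions. We then compare these results with earlier bounds. On noisy $n$-qubit GHZ states with $q=2$, the gain over any bound that passes through the least entangled bipartition reaches a factor $2^n-1$.
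\end{abstract}
\maketitle

\section{Introduction}

Entanglement is a basic resource of quantum information processing \cite{HHHH}, and its amount is described by functions that do not grow under local operations and classical communication \cite{Vidal}. For many parties, the strongest form of entanglement is genuine multipartite entanglement (GME). One way to quantify it is to take the minimum of a bipartite measure over all bipartitions \cite{Ma,LGY}. Li and Shang replaced the minimum by the geometric mean, so that every bipartition contributes \cite{LiShang}. Shi \cite{Shi} applied this construction to the $q$-concurrence of Yang \emph{et al.} \cite{Yang}. He showed that the resulting quantity, the GqC, is a GME measure, and he stated a fidelity bound for it. Further measures of this type appear in \cite{LGY2,WWF,Wang}.

On mixed states these measures are convex roofs, which are hard to evaluate. Exact results on GHZ-type mixed states are known for other GME measures: the GME concurrence \cite{Raf}, the genuine multiparticle negativity \cite{Hof}, and distance-based measures \cite{Buch,Cian}. For geometric means, the analytical bounds of \cite{Shi,Wang} adapt the fidelity method that Dai \emph{et al.} \cite{Dai} developed for the minimum. To our knowledge, the GqC has not been evaluated on any family of genuinely entangled states of full rank.

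Here we evaluate it on noisy GHZ states for all $n\ge3$, all local dimensions and all $q\ge2$. The optimal decomposition is of a known kind \cite{GS,Raf}. The new part is the matching lower bound, which cannot be obtained from the minimum and holds for every state. For an arbitrary reference state, we show that the best fidelity bound is governed by two overlaps, one with biseparable states and one with fully product states. We also find that the linear bound stated in \cite{Shi} fails, and we determine exactly when a linear bound exists.

Section~\ref{s:pre} collects definitions and known facts. Section~\ref{s:main} contains the bounds, the exact values and the comparisons. Section~\ref{s:con} concludes, and the longer proofs are in the Appendix.

\section{Preliminary Knowledge}\label{s:pre}

Throughout, $n\ge3$, $q\ge2$, and all spaces are finite dimensional. There are $N=2^{n-1}-1$ bipartitions $S|\bar S$, which we call cuts. A state is biseparable if it is a mixture of pure states that each factorize across some cut.

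The $q$-concurrence of a pure state across a cut is $\C_q^S(\psi)=1-\tr\rho_S^q$. It does not increase on average under operations that are local for this cut \cite{Vidal,Yang}. Hence, if $\Pi_S$ and $\Pi_{\bar S}$ are projectors, $\psi'=(\Pi_S\otimes\Pi_{\bar S})\psi$ and $T=\|\psi'\|^2>0$, then
\begin{equation}\label{proj}
\C_q^S(\psi)\ge T\,\C_q^S(\psi'/\sqrt T).
\end{equation}
The GqC \cite{Shi} is
\begin{equation}
\G_q(\psi)=\Big(\prod_S\C_q^S(\psi)\Big)^{1/N},\qquad
\G_q(\rho)=\min\sum_ip_i\,\G_q(\psi_i),
\end{equation}
with the minimum over all decompositions $\rho=\sum_ip_i\proj{\psi_i}$. We write $\mathcal M_q$ for the convex roof of $\min_S\C_q^S$ \cite{LGY}. Clearly $\G_q\ge\mathcal M_q$.

Next we recall a bipartite function. Fix $d\ge2$ and put $k=d-1$. For $x\in[0,1]$, let $\lambda(x)=(1,x^2,\dots,x^2)/(1+kx^2)$, a probability vector with $d$ entries, and set
\begin{equation}\label{R}
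v=\frac{x\,(2+(k-1)x)}{1+kx^2},\qquad R_q(v)=1-\frac{1+kx^{2q}}{(1+kx^2)^q}.
\end{equation}
As $x$ runs from $0$ to $1$, so does $v$, increasingly. Let $H_q$ be the largest convex function on $[0,1]$ below $R_q$. It is continuous, it vanishes only at $0$, and both $H_q(v)$ and $H_q(v)/v$ are nondecreasing. The number $H_q(v)$ is the $q$-concurrence of the $d\times d$ isotropic state with fidelity $(1+kv)/d$ \cite{Yang}. This rests on the following fact, whose prototypes are in \cite{TV,RC}.

\begin{Lemma}[\cite{Yang}]\label{l:iso}
If a probability vector $\lambda$ with $d$ entries satisfies $(\sum_j\sqrt{\lambda_j})^2=1+kv$, then $1-\sum_j\lambda_j^q\ge R_q(v)$. Equality holds for $\lambda(x)$.
\end{Lemma}

For $d=2$ we have $H_2(v)=v^2/2$ and $H_3(v)=3v^2/4$. For any $d$, we have $H_2=R_2$ up to $v=(3d-4)/(d(d-1))$, and $H_2(v)=v-1/d$ from there on \cite{RC}.

Finally, let $s(\psi)$ and $s_0(\psi)$ be the largest squared overlaps of $\psi$ with a biseparable pure state and with a fully product state, respectively. Thus $s(\psi)$ is the largest eigenvalue of $\rho_S$ over all cuts, and $s_0\le s$. Beckey, Jeronimo and Wu \cite[Corollary 1.2]{BJW}, sharpening \cite{HM,SW}, bounded the acceptance probability of the product test:
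\begin{equation}\label{pt}
2^{-n}\sum_{S\subseteq\{1,\dots,n\}}\tr\rho_S^2\le\frac{1+s_0(\psi)}2 .
\end{equation}

\section{Main Results}\label{s:main}

Section~\ref{s:low} gives a lower bound for all states, and Sec.~\ref{s:exact} shows that it is attained. Section~\ref{s:ref} treats arbitrary reference states. The comparisons are in Sec.~\ref{s:comp}.

\subsection{A lower bound of GqC}\label{s:low}

Choose orthonormal vectors $\ket0,\dots,\ket{d-1}$ for each party; the local spaces may be larger. Write $\ket{j^n}=\ket{j\cdots j}$, and let $\ket{j_Sl_{\bar S}}$ be the product vector with symbol $j$ on $S$ and symbol $l$ on $\bar S$. For a state $\rho$ define
\begin{equation}
P=\sum_j\bra{j^n}\rho\ket{j^n},\qquad
z=\frac1k\sum_{j\ne l}|\bra{j^n}\rho\ket{l^n}|,\qquad
w_S=\frac1k\sum_{j\ne l}\bra{j_Sl_{\bar S}}\rho\ket{j_Sl_{\bar S}},
\end{equation}
where the sums over $j\ne l$ run over ordered pairs. Put
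\begin{equation}
w=\sum_Sw_S,\qquad c=z-w,\qquad t=P-w .
\end{equation}
Positivity of $\rho$ gives $z\le P$, so $c\le t$. The condition $c>0$ is a form of the GME criteria of \cite{GS,Huber}.

\begin{Theorem}\label{t:low}
Let $n\ge3$, $d\ge2$ and $q\ge2$. Every $n$-partite state with $c>0$ satisfies
\begin{equation}\label{main}
\G_q(\rho)\ge t\,H_q(c/t).
\end{equation}
\end{Theorem}

The proof is in Appendices~\ref{a:low}--\ref{a:three}. Its idea is that the population $w_S$ can cancel the GHZ coherence only on the cut $S$. The loss on that cut is compensated by the other $N-1$ factors of the geometric mean.

The numbers $P$ and $w$ come from one measurement in a product basis. For $z$ one may substitute its lower bound $(dF-P)/k$, where $F$ is the fidelity with $\ket{GHZ}=d^{-1/2}\sum_j\ket{j^n}$.

\subsection{The exact values of GqC}\label{s:exact}

Let $\Gamma=\proj{GHZ}$ and $D=\frac1d\sum_j\proj{j^n}$. Consider the states
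\begin{equation}\label{fam}
\rho=z\Gamma+(P-z)D+\sum_S\frac{w_S}d\sum_{j\ne l}\proj{j_Sl_{\bar S}}+\sigma,
\end{equation}
where $0\le z\le P$, $w_S\ge0$, and $\sigma\ge0$ is diagonal in the product basis and supported on the remaining basis vectors. The coefficients agree with the numbers $P,z,w_S$ defined above.

\begin{Theorem}\label{t:exact}
For the states (\ref{fam}), $\G_q(\rho)=tH_q(c/t)$ if $c>0$, and $\G_q(\rho)=0$ otherwise. Hence (\ref{main}) is the best lower bound in terms of $P$, $z$ and the $w_S$.
\end{Theorem}

\begin{proof}
The vector $\frac1d\sum_{j,l}e^{i(\theta_j-\theta_l)}\ket{j_Sl_{\bar S}}$ factorizes across $S$. Averaging its projector over independent uniform phases gives $B_S/d$, where
\[
B_S=\Gamma+\frac1d\sum_{j\ne l}\proj{j_Sl_{\bar S}} .
\]
So $B_S$ is biseparable. If $c\le0$ and $w>0$, subtracting $(z/w)\sum_Sw_SB_S$ from $\rho$ leaves a positive diagonal matrix. If $c\le0$ and $w=0$, then $\rho$ is already diagonal. In both cases $\G_q(\rho)=0$.

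If $c>0$, then with $r=c/t$,
\begin{equation}\label{dec}
\rho=t\,[r\Gamma+(1-r)D]+\sum_Sw_SB_S+\sigma .
\end{equation}
The state $\sum_j\sqrt{\lambda_j(x)}\ket{j^n}$ has $q$-concurrence $R_q(v)$ on every cut. Its average over the cyclic shifts of the symbols is $v\Gamma+(1-v)D$. Mixing at most two values of $v$ gives $\G_q(r\Gamma+(1-r)D)\le H_q(r)$. Thus $\G_q(\rho)\le tH_q(r)$, and Theorem~\ref{t:low} gives equality. Finally, every state shares its numbers $P,z,w_S$ with a state of the form (\ref{fam}).
\end{proof}

\begin{example}\label{e:noise}
Let $\rho_p=p\Gamma+(1-p)\mathbb I/d^n$ with $0\le p\le1$, and put $\nu=(1-p)d^{1-n}$. Then $z=p$, $P=p+\nu$ and $w_S=\nu$. Therefore
\begin{equation}
\G_q(\rho_p)=\big(p-(N-1)\nu\big)\,H_q\!\left(\frac{p-N\nu}{p-(N-1)\nu}\right)
\qquad\text{for }p>\frac{N}{d^{n-1}+N},
\end{equation}
and $\G_q(\rho_p)=0$ otherwise. The threshold is that of the criterion in \cite{Huber}. For three qubits and $p\ge3/7$,
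\begin{equation}\label{three}
\G_2(\rho_p)=\frac{(7p-3)^2}{16(3p-1)} .
\end{equation}
\end{example}

For qubits we can treat every state that is diagonal in the GHZ basis $(\ket{a}\pm\ket{\bar a})/\sqrt2$, where $\bar a$ is the complement of the bit string $a$. Such a state is biseparable when all its eigenvalues are at most $1/2$ \cite{GS}.

\begin{Corollary}\label{c:diag}
Let $\rho$ be a GHZ-diagonal $n$-qubit state with largest eigenvalue $F>1/2$. Let $F'$ be the eigenvalue of the basis vector with the same strings and the opposite sign. Then
\begin{equation}
\G_q(\rho)=(2F-1+2F')\,H_q\!\left(\frac{2F-1}{2F-1+2F'}\right).
\end{equation}
\end{Corollary}

\begin{proof}
After local Pauli operations, $F$ belongs to $\ket{GHZ}$. Then $c=2F-1$ and $t=c+2F'$. Let $\ket{G_S^\pm}=(\ket{0_S1_{\bar S}}\pm\ket{1_S0_{\bar S}})/\sqrt2$. The operators $\Gamma+\proj{G_S^\pm}$ are biseparable: use the product vectors of the previous proof with $\theta_1-\theta_0\in\{0,\pi\}$ for the plus sign and $\{\pm\pi/2\}$ for the minus sign. Subtracting these operators, weighted by the eigenvalues of the $\ket{G_S^\pm}$, leaves $c\Gamma+(t-c)D$. We conclude as after (\ref{dec}).
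\end{proof}

The results of these two subsections also hold for the geometric mean of the entanglement entropies, with $H_q$ replaced by the entanglement of formation of isotropic states. This is shown in Appendix~\ref{a:ent}.

\subsection{A lower bound for an arbitrary reference state}\label{s:ref}

We first relate the GqC of a pure state to its two overlaps.

\begin{Lemma}\label{l:pure}
Every pure state satisfies $\G_q(\psi)\ge\frac12\sqrt{(1-s(\psi))(1-s_0(\psi))}$.
\end{Lemma}

\begin{proof}
Since $\G_q\ge\G_2$, we may take $q=2$. Put $E_S=1-\tr\rho_S^2$, and let $V_S$ swap the parties in $S$ between two copies of $\psi$, so that $E_S=\langle1-V_S\rangle$. The $V_S$ are commuting involutions with $V_SV_T=V_{S\triangle T}$. This gives the known subadditivity \cite{Aud} in the form $E_T\le E_S+E_{S\triangle T}$.

Let $T$ be a cut with $E_T=E_{\max}$. The other $N-1$ cuts split into pairs $\{S,S\triangle T\}$. In each pair one value is at least $E_{\max}/2$, and the other is at least $E_{\min}$. Hence $\G_2\ge\sqrt{E_{\min}E_{\max}/2}$. Now $E_{\min}\ge1-s(\psi)$, and (\ref{pt}) gives $E_{\max}\ge(1-s_0(\psi))/2$.
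\end{proof}

Fix a genuinely entangled pure state $\phi$, and put $s=s(\phi)$ and $s_0=s_0(\phi)$. The best possible fidelity bound is
\[
b_q(F)=\min\{\G_q(\rho):\bra\phi\rho\ket\phi=F\}.
\]
For $a\le F$ write $\Delta(F,a)=\sqrt{F(1-a)}-\sqrt{a(1-F)}$.

\begin{Theorem}\label{t:ref}
For every such $\phi$ and every $F\in(s,1]$,
\begin{equation}
\frac12\,\Delta(F,s)\Delta(F,s_0)\le b_q(F)\le\frac{16q}{\sqrt{1-s}}\,\Delta(F,s)\Delta(F,s_0).
\end{equation}
In particular, a bound $\G_q(\rho)\ge\kappa\,(\bra\phi\rho\ket\phi-s)$ holds for all $\rho$ with some $\kappa>0$ if and only if $s_0<s$. In that case $\kappa=(s-s_0)/8$ is admissible.
\end{Theorem}

The proof is in Appendix~\ref{a:ref}.

\begin{example}
The three-qubit W state has $s=2/3$ and $s_0=4/9$ \cite{WG}. Every state with W fidelity $F\ge2/3$ therefore satisfies
\[
\G_q(\rho)\ge\frac{(\sqrt F-\sqrt{2-2F})(\sqrt{5F}-2\sqrt{1-F})}{6\sqrt3}.
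\]
\end{example}

\subsection{Comparisons with other bounds}\label{s:comp}

We begin with the bound stated in Sec.~III\,B of \cite{Shi}. For $q=2$ and a qubit GHZ reference state, it reads $\G_2\ge F-1/2$. This is false. For $0<\theta<\pi/4$, the state $\cos\theta\ket{0^n}+\sin\theta\ket{1^n}$ has $\G_2=\frac12\sin^22\theta$, whereas $F-1/2=\frac12\sin2\theta$. For the noisy three-qubit GHZ state, the claimed bound $(7p-3)/8$ exceeds the exact value (\ref{three}) for all $3/7<p<1$. The argument in \cite{Shi} treats $R_q$ as concave, but $R_q$ is quadratic near $v=0$. By Theorem~\ref{t:ref}, no smaller slope repairs the bound, because $s_0=s$ for GHZ states.

Next we compare with all bounds that pass through the minimum, such as those obtained by the method of \cite{Dai}. Let $\rho$ be as in Corollary~\ref{c:diag}. It is a mixture, over the cuts $S$, of states supported on $\ket{0^n},\ket{1^n},\ket{G_S^\pm}$ that are Bell diagonal across $S$ with largest weight $F$. Each of these decomposes into pure states of concurrence $2F-1$ across $S$ \cite{Woo}. Hence
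\begin{equation}
\mathcal M_2(\rho)\le\frac{(2F-1)^2}2,\qquad\text{while}\qquad \G_2(\rho)=\frac{(2F-1)^2}{2t}.
\end{equation}
The pure states of the previous paragraph show that no bound using only the GHZ fidelity can exceed $(2F-1)^2/2$ either. Theorem~\ref{t:low} improves on both kinds of bound by at least the factor $1/t$. For white noise, this factor tends to $2^n-1$ as $p$ decreases to the threshold.

For $d\ge3$, bounds based on the GHZ fidelity vanish when $F\le1/d$. Example~\ref{e:noise} gives the exact positive value down to a visibility that is exponentially small in $n$.

For a general reference state, take the pure state of fidelity $F$ on the geodesic from $\phi$ to its closest biseparable state. It has $\mathcal M_q\le q\Delta(F,s)^2$. So every fidelity bound obtained from the minimum is at most quadratic in $F-s$. The bound of Theorem~\ref{t:ref} is linear whenever $s_0<s$.

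\section{Conclusion}\label{s:con}

We have obtained the optimal lower bound of the GqC in terms of the GHZ coherence and two populations. It gives the exact value on noisy GHZ states of any size and dimension, and on all GHZ-diagonal qubit states. For other reference states we have found the best fidelity bound up to a factor $32q/\sqrt{1-s}$. We have not determined that bound exactly, and the exact GqC of noisy W states remains open.

\section{Appendix}

We write $R=R_q$ and $H=H_q$.

\subsection{The proof of Theorem \ref{t:low}}\label{a:low}

We need the following bound on the growth of $H$, which is proved in Appendix~\ref{a:growth}.

\begin{Lemma}\label{l:growth}
Let $m=6$ if $d=2$ and $2<q<3$, and let $m=2$ otherwise. Then $H$ is differentiable on $(0,1)$, and
\begin{equation}\label{growth}
\frac{vH'(v)}{H(v)}\le1+\frac m{1+kv}.
\end{equation}
\end{Lemma}

Put $K(v)=H(v)/v$ and $u(v)=(1+kv)/(dv)$. The function $K$ is nondecreasing and $u$ is decreasing. If $m\le N-1$, then (\ref{growth}) shows that $Ku^{N-1}$ is nonincreasing. Treating $v\ge r$ and $v<r$ separately, we obtain
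\begin{equation}\label{K}
K(v)\ge K(r)\,\min\{1,u(r)/u(v)\}^{N-1}\qquad(0<v,r\le1).
\end{equation}
The condition $m\le N-1$ fails only for $n=3$, $d=2$, $2<q<3$. In that case Appendix~\ref{a:three} replaces the first two steps below.

\emph{Step 1: one cut.} Let $\psi$ be pure with $c>0$. Consider the $d\times d$ matrix $X_{jl}=\langle j_Sl_{\bar S}|\psi\rangle$. Its Frobenius and trace norms satisfy
\[
T_S:=\|X\|_2^2=P+kw_S,\qquad \|X\|_1^2\ge\Big(\sum_j|X_{jj}|\Big)^2=P+kz .
\]
So the normalized matrix has parameter $v\ge v_S:=(z-w_S)/T_S>0$ in Lemma~\ref{l:iso}. By (\ref{proj}) and the monotonicity of $H$,
\begin{equation}\label{cut}
\C_q^S(\psi)\ge T_SH(v_S)=(z-w_S)K(v_S).
\end{equation}

\emph{Step 2: the product over the cuts.} Put $r=c/t$ and $f=(P+kz)/d$, so that $f\ge z$. Direct substitution gives
\[
u(v_S)=\frac f{z-w_S},\qquad u(r)=\frac{f-w}c .
\]
By (\ref{K}) and (\ref{cut}), $\ln\C_q^S(\psi)\ge\ln K(r)+\chi(w_S)$, where
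\[
\chi(\xi)=\ln(z-\xi)+(N-1)\min\Big\{0,\ \ln\frac{(f-w)(z-\xi)}{fc}\Big\}.
\]
The function $\chi$ is concave on $[0,w]$ and $\sum_Sw_S=w$. Therefore
\[
\sum_S\chi(w_S)\ge(N-1)\chi(0)+\chi(w).
\]
From $z\le f$ we get $z(f-w)\ge fc$, and so $\chi(0)=\ln z$. Also $\chi(w)=\ln c+(N-1)\ln[(f-w)/f]$. Thus
\[
\sum_S\chi(w_S)\ge\ln c+(N-1)\ln\frac{z(f-w)}f\ge N\ln c .
\]
This gives $\G_q(\psi)\ge cK(r)=tH(c/t)$.

\emph{Step 3: mixed states.} Let $\alpha v-\beta$ be a tangent line of $H$ at a point of $(0,1)$. Since $H(0)=0$ and $H\ge0$, we have $\alpha\ge\beta\ge0$. Every pure state satisfies $\G_q(\psi)\ge\alpha c-\beta t$. For $c>0$ this follows from Step 2. For $c\le0$ it follows from $t\ge c$, which gives $\alpha c-\beta t\le(\alpha-\beta)c\le0$.

Now $c$ is convex in $\rho$ and $t$ is linear. Averaging over any decomposition gives $\G_q(\rho)\ge\alpha c-\beta t$. The supremum over the tangent lines is $tH(c/t)$. \hfill$\square$

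\subsection{The proof of Lemma \ref{l:growth}}\label{a:growth}

\emph{Reduction to contact points.} Call $v\in(0,1)$ a contact point if $H(v)=R(v)$. At such a point $H$ is differentiable and $H'=R'$, because $H$ is convex and $R$ is smooth.

On a maximal interval $(v_1,v_2)$ where $H<R$, we have $H=\alpha v-\beta$ with $\beta\ge0$. There (\ref{growth}) reads $(m\alpha-k\beta)v\ge(m+1)\beta$. If $v_1=0$, then $\beta=0$ and this holds. Otherwise $v_1$ is a contact point, and the inequality at $v_1$ implies it for all larger $v$. So it suffices to prove (\ref{growth}) for $R$ at contact points.

\emph{The case $d=2$.} Here $R(v)=h(v^2)$, where
\[
h(\tau)=1-\Big(\frac{1+\sqrt{1-\tau}}2\Big)^q-\Big(\frac{1-\sqrt{1-\tau}}2\Big)^q,\qquad
h'(\tau)=\frac{q(q-1)}{2^{q+1}}\int_{-1}^1\big(1+\xi\sqrt{1-\tau}\big)^{q-2}d\xi .
\]
If $q=2$ or $q\ge3$, the power $q-2$ is a convex function, so $h'$ is nonincreasing. Then $vR'/R\le2\le1+2/(1+v)$.

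If $2<q<3$, expand the integrand in powers of $\xi\sqrt{1-\tau}$. The odd terms integrate to zero, and $\binom{q-2}{2i}<0$ for $i\ge1$. Hence $h'$ is increasing and concave. It follows that $R$ is convex, so $H=R$, and that $h(\tau)\ge\tau[h'(0)+h'(\tau)]/2$. Moreover,
\[
\frac{h'(\tau)}{h'(0)}\le\frac{h'(1)}{h'(0)}=(q-1)2^{2-q}\le\frac2{e\ln2}<\frac{17}{16}.
\]
Consequently
\begin{equation}\label{elas}
\frac{\tau h'(\tau)}{h(\tau)}\le\frac{34}{33},
\end{equation}
and $vR'/R\le68/33<1+6/(1+v)$.

\emph{The case $d\ge3$: location of the contact points.} Use the parameter $x$ of (\ref{R}) and put $y=kx$. Differentiation gives
\begin{equation}\label{der}
R'(v)=\frac{qy(1-x^{2q-2})}{(1-x)(1+y)(1+kx^2)^{q-1}},\qquad
1-v=\frac{(1-x)^2}{1+kx^2},\qquad 1+kv=\frac{(1+y)^2}{1+kx^2}.
\end{equation}
We claim that $y\le1$ at a contact point. At such a point $(1-v)R'(v)\le R(1)-R(v)$. With $\mu=(1+kx^2)/d$, this is
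\begin{equation}\label{contact}
\frac{qy(1-x)(1-x^{2q-2})}{1+y}\le J:=1+kx^{2q}-d\mu^q .
\end{equation}
Let $\varphi(\xi)=\xi^q$ and $\eta=(1-x^2)/d$. Then $\mu-x^2=\eta$, $1-\mu=k\eta$, and $J=\int_\mu^1\varphi'-k\int_{x^2}^\mu\varphi'$. The trapezoidal rule with remainder gives
\[
J=\frac{k\eta}2\big[\varphi'(1)-\varphi'(x^2)\big]-\frac{k\eta^3}{12}\big[k^2\varphi'''(\xi_1)-\varphi'''(\xi_2)\big]
\]
for some $x^2\le\xi_2\le\xi_1\le1$.

Suppose $y>1$. The function $\xi\varphi'''(\xi)$ is nonnegative and nondecreasing, so $\varphi'''(\xi_2)\le x^{-2}\varphi'''(\xi_1)\le k^2\varphi'''(\xi_1)$. Thus
\[
J\le\frac{k(1-x^2)}{2d}\,q(1-x^{2q-2}).
\]
But $k(1+x)/(2d)<y/(1+y)$, since this is equivalent to $(1-x)(1-y)<0$. This contradicts (\ref{contact}) and proves the claim. From now on, $0<x\le1/k\le1/2$.

\emph{The case $d\ge3$: the inequality.} Define $A$ and $\Theta$ by
\begin{equation}\label{A}
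\frac{vR'}R=\frac{2+y-x}{(1-x)(1+y)(1+A)},\qquad A=\frac{\Theta\,xy}{2(1-x^2)} .
\end{equation}
By the last identity in (\ref{der}), inequality (\ref{growth}) with $m=2$ is equivalent to
\begin{equation}\label{poly}
\Theta\,xyL\ge2(1+x)Y,
\end{equation}
where $L=3+2y+y^2+2xy$ and $Y=y-1+2x-xy+xy^2+2x^2y$.

We first bound $\Theta$ from below. By (\ref{R}) and (\ref{der}),
\[
1+A=\frac{(1+kx^2)^q-1-kx^{2q}}{qkx^2(1-x^{2q-2})}.
\]
Put $\delta=q-2$ and $\ell=\ln(1/x)$. The inequalities $(1+a)^q\ge1+qa+q(q-1)a^2/2$ for $a\ge0$, and $(q-1)/q\ge1/2$, give
\[
\Theta\ge\frac{(1-x^2)\,[(1+\delta)k+x^{2\delta}]}{k\,(1-x^{2+2\delta})}.
\]
Since $2x\ell\le1-x^2$, we have
\[
1-x^{2+2\delta}\le1-x^2+2\delta\ell x^2\le(1-x^2)(1+\delta x).
\]
Also $x^{2\delta}=xe^{(1-2\delta)\ell}\ge x[1+(1-2\delta)\ell]$. Hence
\[
\Theta\ge\frac{k+x(1+\ell)+\delta(k-2x\ell)}{k(1+\delta x)}\ge\min\Big\{1+\frac{x(1+\ell)}k,\ \frac1x-\frac{2\ell}k\Big\}.
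\]
The second entry is at least $1/x-\ell\ge2-\ln2>9/7$. The first entry is at least $1+x^2$. If $x>1/3$, then $k=2$, and the first entry exceeds $1+(1+\ln3)/6>9/7$. So $\Theta\ge1+x^2$ for $x\le1/3$, and $\Theta\ge9/7$ for $x>1/3$.

For $x\le1/3$ we use the identity
\begin{align*}
(1+x^2)xyL-2(1+x)Y={}&2xy\,(1-3x+x^2+x^3)\\
&+(1-y)\big[2(1+x)(1-2x)-xy(1+y)-x^3y(3+y+2x)\big].
\end{align*}
The first term is positive. The square bracket is at least $\frac89-\frac23-\frac{14}{81}>0$.

For $1/3<x\le1/2$ we have $y=2x$, and
\[
\tfrac97\,xyL-2(1+x)Y=\tfrac27(1-2x)(7-7x-x^2-8x^3)\ge0 .
\]
This proves (\ref{poly}) and the lemma. \hfill$\square$

\subsection{The case $n=3$, $d=2$, $2<q<3$}\label{a:three}

We prove (\ref{main}) for a pure state with $c>0$; Step 3 of Appendix~\ref{a:low} then applies unchanged. Project each party onto the span of $\ket0,\ket1$ and normalize. This rescales $c$ and $t$ by the same factor, so by (\ref{proj}) we may assume that $\psi$ is a three-qubit state. Then $P+w=1$, $t=1-2w$ and $w<1/2$. Put $r=c/t$.

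Let $S$ be a single qubit, and put $\tau_S=4\det\rho_S$, so that $\C_q^S=h(\tau_S)$. With $X$ as in Step 1, we have $\rho_S=XX^\dagger+\sigma_S$, where $\sigma_S\ge0$ has trace $\varepsilon_S=w-w_S$. Let $\mu_1\ge\mu_2$ be the eigenvalues of $XX^\dagger$. Then
\[
\tau_S\ge4\mu_1\mu_2+4\mu_2\varepsilon_S,\qquad 2\sqrt{\mu_1\mu_2}=2|\det X|\ge z-w_S=c+\varepsilon_S .
\]
In particular $\mu_2\ge c^2/4$, and so $\mu_1\le1-\varepsilon_S-c^2/4$. Therefore
\[
\tau_S\ge g(\varepsilon_S),\qquad g(\varepsilon)=(c+\varepsilon)^2\Big(1+\frac{\varepsilon}{1-\varepsilon-c^2/4}\Big).
\]

For $\varepsilon\in[0,w]$ we have $c+\varepsilon\le1-\varepsilon$, and hence $1-\varepsilon-c^2/4\ge\frac34(1-\varepsilon)\ge\frac34(c+\varepsilon)$. It follows that
\[
(\ln g)''=-\frac2{(c+\varepsilon)^2}+\frac1{(1-\varepsilon-c^2/4)^2}<0 .
\]
So $\ln\min\{1,g/r^2\}$ is concave on $[0,w]$. The three numbers $\varepsilon_S$ lie in $[0,w]$ and sum to $2w$, and $g(0)/r^2=t^2$. Hence
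\begin{equation}\label{vertex}
\prod_S\min\{1,\tau_S/r^2\}\ge t^2\,\min\{1,g(w)/r^2\}^2 .
\end{equation}

It remains to bound $g(w)$. Put $\theta=w(1-r)\in[0,1/2]$. Since $1/r\ge2-r$,
\[
\frac{c+w}r=t+\frac wr\ge(1-w)(1+\theta).
\]
Moreover,
\[
1-w-\frac{c^2}4=\frac34-w^2+\frac{t^2(1-r^2)}4\le\frac34+\frac{1-r}2 .
\]
So the second factor of $g(w)$ is at least $1+\frac43w-\frac89\theta\ge(1+\frac43w)(1-\theta)$. As $(1+\theta)^2(1-\theta)\ge1$, we obtain
\[
g(w)/r^2\ge(1-w)^2\big(1+\tfrac43w\big)\ge(1-2w)^{4/9}=t^{4/9}.
\]
For the last inequality, note that both sides equal $1$ at $w=0$, and that the logarithm of their ratio has derivative
\[
\frac{2(92w^2-32w+3)}{9(1-w)(3+4w)(1-2w)}>0 .
\]

Thus (\ref{vertex}) is at least $t^{26/9}$. By (\ref{elas}), $h(\tau)\ge h(r^2)\min\{1,\tau/r^2\}^{34/33}$. Since $\frac{26}9\cdot\frac{34}{33}<3$ and $t\le1$, we conclude that
\[
\prod_Sh(\tau_S)\ge t^3h(r^2)^3=[tH(r)]^3 .
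\]
\hfill$\square$

\subsection{The geometric mean of entanglement entropies}\label{a:ent}

Replace $1-\sum_j\lambda_j^q$ by the Shannon entropy. Lemma~\ref{l:iso} holds with the same minimizer \cite{TV}. For $d\ge3$, the convex hull $H$ equals $R$ for $x\le1/k$ and is affine from there on \cite{TV,FL}. So only the estimate in Lemma~\ref{l:growth} has to be checked, with $m=2$.

Put $a=kx^2/(1+kx^2)$. Then $R=-\ln(1-a)+2a\ell$ and $dR/da=2\ell$. The quantity $A$ in (\ref{A}) becomes
\[
A=\frac{-\ln(1-a)}{2a\ell}\ge\frac1{2\ell}\ge\frac x{1-x^2}.
\]
For $d\ge3$ and $y\le1$ this gives $\Theta\ge2$, so (\ref{poly}) holds. For $d=2$ it gives $vR'/R\le2/(1+x-x^2)\le2$. The proofs of Theorems~\ref{t:low} and \ref{t:exact} and of Corollary~\ref{c:diag} now apply without change.

\subsection{The proof of Theorem \ref{t:ref}}\label{a:ref}

Write $\theta_a=\arccos\sqrt a$, so that $\Delta(F,a)=\sin(\theta_a-\theta_F)$. From
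\[
\Delta(F,a)=\frac{F-a}{\sqrt{F(1-a)}+\sqrt{a(1-F)}}
\]
we get, for $a\le F$ and $a<1$,
\begin{equation}\label{Delta}
\frac{F-a}{2\sqrt{F(1-a)}}\le\Delta(F,a)\le\frac{F-a}{\sqrt{F(1-a)}}.
\end{equation}

\emph{Lower bound.} Let $\psi$ be pure with fidelity $F>s$. The triangle inequality for the angle $\arccos|\langle\cdot|\cdot\rangle|$ gives
\[
1-s(\psi)\ge\Delta(F,s)^2,\qquad 1-s_0(\psi)\ge\Delta(F,s_0)^2 .
\]
By Lemma~\ref{l:pure}, $\G_q(\psi)\ge\frac12\Delta(F,s)\Delta(F,s_0)$. With $\gamma=\theta_s+\theta_{s_0}\in[0,\pi]$, we have
\[
2\Delta(F,s)\Delta(F,s_0)=\cos(\theta_{s_0}-\theta_s)-(2F-1)\cos\gamma-2\sqrt{F(1-F)}\,\sin\gamma .
\]
This function is convex and nonnegative on $[s,1]$, and it vanishes at $F=s$. Its extension by zero to $[0,s]$ is therefore convex. Jensen's inequality extends the bound to mixed states.

\emph{Upper bound.} Put $F_1=\min\{1,F+s-s_0\}$, so that $F_1\ge F$ and $F_1-s_0\le2(F-s_0)$. Let $\psi$ be the pure state of fidelity $F_1$ on the geodesic from $\phi$ to its closest fully product state. Every reduced state of $\psi$ has an eigenvalue at least $1-\Delta(F_1,s_0)^2$. Hence $\G_q(\psi)\le q\Delta(F_1,s_0)^2$.

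Mix $\psi$, with weight $(F-s)/(F_1-s)$, and the biseparable pure state closest to $\phi$. The mixture has fidelity $F$. By (\ref{Delta}),
\[
b_q(F)\le q\,\frac{F-s}{F_1-s}\cdot\frac{(F_1-s_0)^2}{F_1(1-s_0)} .
\]
If $F_1=F+s-s_0$, the right side is at most $4q(F-s)(F-s_0)/[F(1-s_0)]$. If $F_1=1$, it is at most $2q(F-s)(F-s_0)/[F(1-s)]$. By (\ref{Delta}) again,
\[
\frac{(F-s)(F-s_0)}F\le4\sqrt{(1-s)(1-s_0)}\,\Delta(F,s)\Delta(F,s_0).
\]
This gives the stated upper bound in both cases.

\emph{Linear bounds.} By (\ref{Delta}), the lower bound is at least $(F-s)(s-s_0)/8$. If $s_0=s$, the upper bound is $O((F-s)^2)$ as $F\to s$, so no $\kappa>0$ is admissible. \hfill$\square$

\end{document}
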